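\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\fe}{\mathfrak e}
\newcommand{\sB}{\mathsf B}
\newcommand{\dO}{{\partial\Omega}}
\newcommand{\Eb}{E_{\rm b}}
\numberwithin{equation}{section}

\title[Trace asymptotics at arbitrary coupling]{Trace asymptotics for the
magnetic Robin Laplacian: arbitrary coupling, singular coefficients and
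Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the boundary term in the semi-classical sum of eigenvalues of a
magnetic Schr\"odinger operator with Robin coefficient $h^\alpha\gamma$. The
result holds for every real $\alpha$, in every dimension, on Lipschitz domains
and, if the domain is bounded, at every energy level. At the critical coupling
$\alpha=\frac12$ the formula is valid for all integrable $\gamma$, and the limit
is finite exactly when $\gamma_-\in L^{d+1}$. For $\alpha>\frac12$,
$\alpha\ne1$, and $\gamma$ bounded above, we give a necessary and sufficient
condition for the Neumann asymptotics to persist. In the plane we obtain an
explicit two-term formula for variable positive fields, with no gap condition.
The proof combines a blow-up of the energy density at almost every boundary
point with a two-sided Lieb--Thirring inequality.
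\end{abstract}

\maketitle

\section{Introduction}

The effect of a Robin condition on Weyl asymptotics has been studied from several
directions. Without magnetic field, the boundary term in the sum of eigenvalues
is computed in \cite{FG} for $C^1$ domains and continuous coefficients that may
scale with the semi-classical parameter, and in \cite{FL} for Lipschitz domains
and a fixed coefficient in $L^p$, $p>d-1$; see also \cite{KKR,BL}. With a
magnetic field and a smooth boundary, the Neumann problem is treated in
\cite{Fr,FK} in the plane and in \cite{N} in three dimensions, the planar
Dirichlet problem in \cite{CFFH}, and the planar Robin problem in
\cite{Ka,KN,FLRV}. Our starting point is the paper of Kachmar and Nasrallah
\cite{KN}. Their main theorem leaves open unbounded coefficients at the critical
coupling, couplings stronger than the critical one, and higher dimensions. We
treat these three problems here.

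Let $d\ge2$ and let $\Omega\subset\R^d$ be a bounded or exterior domain with
non-empty compact Lipschitz boundary. We write $\nu$ for the outward normal,
$ds$ for the surface measure, $D(x,r)$ for open balls, and
$x_\pm=\max(\pm x,0)$. Let $A\in C^1(\R^d;\R^d)$. The magnetic field is the matrix
$B=(\partial_jA_k-\partial_kA_j)_{j,k}$. If $d=2$, we identify it with $\curl A$
and put $b=\inf_{\overline\Omega}B$.

Let $\gamma\in L^1(\dO)$ be real, $\alpha\in\R$ and $h>0$. On the space
$\cC(\Omega)$ of Lipschitz functions with compact support in $\overline\Omega$,
consider the quadratic form
\begin{equation}\label{eq:Q}
\mathcal Q(u)=\|(-ih\nabla+A)u\|_{L^2(\Omega)}^2
+h^{1+\alpha}\int_\dO\gamma|u|^2\,ds .
\end{equation}
The quantity of interest is
\begin{equation}\label{eq:E}
E=E(\lambda;h,\gamma,\alpha)=\sup\sum_j\big(\lambda h-\mathcal Q(u_j)\big)
\in[0,\infty],
\end{equation}
where the supremum is over finite orthonormal families in $\cC(\Omega)$. If
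$\mathcal Q$ is semi-bounded and closable, it defines the Robin realization
$\mathcal P$ of $(-ih\nabla+A)^2$, and $E=\tr(\mathcal P-\lambda h)_-$. This is
the case for small $h$ whenever the theorems below give a finite limit
(Remark~\ref{rem:closed}).

Suppose that $d=2$, $\dO$ is $C^3$, $A$ is $C^2$, $b>0$ and $\lambda\le b$. Then
\cite[Theorem~1.1]{KN} gives the limit of $h^{-1/2}E$ in two cases:
$\alpha>\frac12$ with $\gamma\in L^3(\dO)$, and $\alpha=\frac12$ with
$\gamma\in L^\infty(\dO)$. The proof uses boundary coherent states, following
\cite{FK}.

We work instead with the diagonal of the kernel of $(\mathcal P-\lambda h)_-$.
Local densities are also used in \cite{CFFH}, for smooth data. The IMS formula
shows that, away from the boundary, the density may be replaced by that of the
bulk. At almost every boundary point, the rescaled density converges to that of a
half-space. This settles coefficients that are bounded below. As in
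\cite{LSY,KN,FL}, the singular part of $\gamma$ is then removed by a
Lieb--Thirring inequality. We prove a two-sided version of that inequality, which
also shows that our hypotheses are needed.

Some notation is required to state the results. For $g\in(-\infty,\infty]$ and
$\xi\in\R$, let $\mu_1(g,\xi)<\mu_2(g,\xi)<\cdots$ be the eigenvalues of
$-\partial_t^2+(t-\xi)^2$ in $L^2(\R_+)$ with $u'(0)=gu(0)$. The value
$g=\infty$ means $u(0)=0$. For $\sB>0$, put
\begin{equation}\label{eq:e2}
e(\sB,g,\lambda)=\frac{\sB^{3/2}}{2\pi}\sum_{n\ge1}\int_\R
\Big[\Big(\mu_n(\sB^{-1/2}g,\xi)-\frac\lambda\sB\Big)_-
-\one_{\{\xi>0\}}\Big(2n-1-\frac\lambda\sB\Big)_-\Big]d\xi .
\end{equation}
If $\lambda\le\sB$, the subtracted terms vanish and \eqref{eq:e2} is the density
found in \cite{KN}.

Let $0\le w\in L^1(\dO)$ and $t>0$. Call a ball $D(x,r)$, with $x\in\dO$ and
$r\le1$, \emph{$t$-heavy} if $\int_{D(x,r)\cap\dO}w\,ds\ge t\,r^{d-2}$. Define
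\begin{equation}\label{eq:Phi}
\Phi_w(t)=\sup\sum_ir_i^{-2},
\end{equation}
where the supremum is over finite families of $t$-heavy balls $D(x_i,r_i)$ whose
doubles $D(x_i,2r_i)$ are disjoint. For $\alpha>\frac12$, \emph{condition
$(C_\alpha)$} means the following.
\begin{itemize}
\item If $\frac12<\alpha<1$: \
$\Phi_{\gamma_-}(t)=o\big(t^{-\frac{d+1}{2(1-\alpha)}}\big)$ as $t\to0$.
\item If $\alpha\ge1$: there are constants $\kappa$ and $C$, with $\kappa<1$ when
$\alpha=1$, such that
\begin{equation}\label{eq:fb}
\int_\dO\gamma_-|u|^2\,ds\le\kappa\|\nabla u\|^2+C\|u\|^2
\qquad(u\in\cC(\Omega)).
\end{equation}
\end{itemize}
For $\alpha<\frac12$, \emph{condition $(Z_\alpha)$} means that $\gamma\ge0$ and
that, for almost every $x$ with $\gamma(x)=0$,
\[
\int_{D(x,r)\cap\dO}\gamma\,ds=o(r^{d-2\alpha})\qquad(r\to0).
\]
A function $\gamma\geq0$ satisfies it if the relative boundary of $\{\gamma=0\}$
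is a null set. By the Lebesgue density theorem, it also does if $\alpha\ge0$ and
$\gamma$ is H\"older continuous of order $1-2\alpha$.

In the plane, the result reads as follows.

\begin{theorem}\label{thm:2d}
Let $d=2$, $A\in C^2$, $b>0$ and $\gamma\in L^1(\dO)$. Suppose that
$\lambda\le b$, or that $\Omega$ is bounded and $\lambda\in\R$ is arbitrary. Put
\[
E_0=\frac1{2\pi}\sum_{n\ge1}\int_\Omega B\,\big((2n-1)B-\lambda\big)_-\,dx ,
\]
so that $E_0=0$ if $\lambda\le b$. The following limits hold as $h\to0_+$.
\begin{enumerate}
\item[(i)] If $\alpha>\frac12$ and $(C_\alpha)$ holds, then
\[h^{-1/2}(E-E_0)\to\int_\dO e(B(x),0,\lambda)\,ds(x).\]
\item[(ii)] If $\alpha=\frac12$, then
\[h^{-1/2}(E-E_0)\to\int_\dO e(B(x),\gamma(x),\lambda)\,ds(x).\]
The limit is finite if $\gamma_-\in L^3(\dO)$, and is $+\infty$ otherwise.
\item[(iii)] If $\alpha<\frac12$, then
\[h^{1-3\alpha}(E-E_0)\to\frac2{3\pi}\int_\dO\gamma_-^3\,ds\in[0,\infty].\]
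\item[(iv)] If $\alpha<\frac12$ and $(Z_\alpha)$ holds, then
\[h^{-1/2}(E-E_0)\to\int_{\{\gamma=0\}}e(B(x),0,\lambda)\,ds(x)
+\int_{\{\gamma>0\}}e(B(x),\infty,\lambda)\,ds(x).\]
\end{enumerate}
\end{theorem}

Part (ii) contains the extension to $\gamma\in L^3$ that is left open in
\cite{KN}. Parts (iii) and (iv) make precise the dependence on the sign of
$\gamma$ anticipated there. In (i) it suffices that
$\gamma_-\in L^{3/(4\alpha-1)}$ if $\alpha<1$ (Theorem~\ref{thm:sharp}), and that
$\gamma_-\in L^p$ for some $p>1$ if $\alpha\ge1$ (by the Sobolev trace
inequality). Thus Theorem~\ref{thm:2d} contains \cite[Theorem~1.1]{KN}.

Above the lowest Landau level, the closest results known to us are those of
\cite{CFFH}, for Schwartz functions of the Dirichlet operator and for its
counting function under a gap condition, and those of \cite{FLRV}. The latter are
much more precise than ours, but concern constant $B$ and $\gamma$, smooth
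domains, and energies between Landau levels.

Let $N(\lambda;h,\gamma,\alpha)$ be the number of eigenvalues of $\mathcal P$
below $\lambda h$.

\begin{corollary}\label{cor:N}
In Theorem~\ref{thm:2d}, let $\lambda<b$. In case {\rm(i)}, put $g=0$. In case
{\rm(ii)}, assume $\gamma_-\in L^3(\dO)$ and put $g=\gamma$. In case {\rm(iv)},
put $g=0$ on $\{\gamma=0\}$ and $g=\infty$ elsewhere. Then
\[
\lim_{h\to0_+}h^{1/2}N(\lambda;h,\gamma,\alpha)=\frac1{2\pi}\int_\dO B^{1/2}\,
\big|\{\xi:B\mu_1(B^{-1/2}g,\xi)<\lambda\}\big|\,ds .
\]
\end{corollary}

We now turn to arbitrary dimension. The field is only continuous and is allowed
to vanish. We assume one of the following two hypotheses, each of which comes
with a bulk energy $\Eb$.
\begin{enumerate}
\item[(H1)] $\|(-ih\nabla+A)u\|^2\ge\lambda h\|u\|^2$ for all
$u\in C_c^\infty(\Omega)$ and all small $h$. Then $\Eb=0$.
\item[(H2)] $\Omega$ is bounded and $\lambda\in\R$. Then
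$\Eb=\tr\big(\one_\Omega(\mathcal P_{\R^d}-\lambda h)_-\one_\Omega\big)$, where
$\mathcal P_{\R^d}=(-ih\nabla+A)^2$ in $L^2(\R^d)$.
\end{enumerate}
For a constant field, $\Eb$ in (H2) is exactly a constant times
$h^{1-d/2}|\Omega|$. Let $e(\sB,\nu,g,\lambda)$ be the surface energy of the
half-space with normal $\nu$, constant field $\sB$ and constant coefficient $g$.
It is defined in Section~\ref{sec:model}. We abbreviate
$e_x(g)=e(B(x),\nu(x),g,\lambda)$ and put
$L_d=(2\pi)^{1-d}\int_{\R^{d-1}}(1-|\xi|^2)_+\,d\xi$.

\begin{theorem}\label{thm:d}
Let $d\ge2$, $A\in C^1$, $\gamma\in L^1(\dO)$, and assume {\rm(H1)} or
{\rm(H2)}. As $h\to0_+$:
\begin{enumerate}
\item[(i)] If $\alpha>\frac12$ and $(C_\alpha)$ holds, then
$h^{\frac{d-3}2}(E-\Eb)\to\int_\dO e_x(0)\,ds$.
\item[(ii)] If $\alpha=\frac12$, then
$h^{\frac{d-3}2}(E-\Eb)\to\int_\dO e_x(\gamma(x))\,ds$. The limit is finite if
$\gamma_-\in L^{d+1}(\dO)$, and is $+\infty$ otherwise.
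\item[(iii)] If $\alpha<\frac12$, then
$h^{(d+1)(1-\alpha)-2}(E-\Eb)\to L_d\int_\dO\gamma_-^{d+1}\,ds\in[0,\infty]$.
\item[(iv)] If $\alpha<\frac12$ and $(Z_\alpha)$ holds, then
\[h^{\frac{d-3}2}(E-\Eb)\to\int_{\{\gamma=0\}}e_x(0)\,ds
+\int_{\{\gamma>0\}}e_x(\infty)\,ds.\]
\end{enumerate}
\end{theorem}

For $A=0$, this extends the two-term asymptotics of \cite{FG} to Lipschitz
domains and discontinuous, unbounded coefficients. For $A=0$, $\alpha=1$ and
$d\ge3$, it includes the endpoint $\gamma\in L^{d-1}$ left open in \cite{FL},
although only for the Riesz mean of order one.

Parts (ii) and (iii) carry no hypothesis on $\gamma\in L^1$. The last theorem
concerns the hypotheses in (i) and (iv).

\begin{theorem}\label{thm:sharp}
In the setting of Theorem~\ref{thm:d}, the following holds.
\begin{enumerate}
\item[(a)] Let $\gamma$ be bounded above. If $\alpha>\frac12$ and $\alpha\ne1$,
the limit formula in {\rm(i)} holds if and only if $(C_\alpha)$ does. If
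$\alpha=1$, that formula implies \eqref{eq:fb} for every $\kappa>1$.
\item[(b)] Let $\frac12<\alpha<1$ and $p=\frac{d^2-1}{d-3+4\alpha}$. Then
$(C_\alpha)$ holds if $m^p|\{\gamma_->m\}|\to0$ as $m\to\infty$, and in
particular if $\gamma_-\in L^p(\dO)$. The formula in {\rm(i)} fails for
$\gamma(x)=-c|x-x_0|^{-(d-1)/p}$, for any $c>0$ and $x_0\in\dO$.
\item[(c)] Let $\alpha<\frac12$, let $\Omega\subset\R^2$ be the unit disc and
$B=\lambda=1$. There is an open set $G\subset\dO$ such that
$h^{-1/2}E(1;h,\one_G,\alpha)$ has no limit.
\end{enumerate}
\end{theorem}

\begin{remark}
The following points are not settled here.
\begin{itemize}
\item For $\alpha=1$, the case where the infimum of the possible $\kappa$ in
\eqref{eq:fb} is exactly $1$.
\item A necessary condition in (i) when $\gamma$ is unbounded in both directions.
\item An explicit expansion of $\Eb$ under (H2) for variable fields, when $d\ge3$
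or when $B$ vanishes. This question does not involve the boundary condition.
\end{itemize}
We do not consider the counting function at $\lambda=b$; see \cite{FFGKS,NA}.
\end{remark}

\section{Preliminaries}

\subsection{Variational principles}
For a quadratic form $q$ on a subspace $\cC$ of a Hilbert space, let $\Sigma(q)$
be the supremum of $-\sum_jq(u_j)$ over finite orthonormal families in $\cC$,
the empty family included. The functional $\Sigma$ is non-increasing, subadditive
and positively homogeneous. If $q$ is densely defined, semi-bounded and closable,
with associated operator $H$, then $\Sigma(q)=\tr H_-$. For a finite family
$v_j\in\cC$, diagonalizing $q$ on its span gives
\begin{equation}\label{eq:vp}
\Sigma(q)\ge-\sum_jq(v_j)\qquad\text{if}\quad\sum_j|v_j\rangle\langle v_j|\le1 .
\end{equation}

\subsection{Scaling and gauge}
Let $\eps=\eps(h)$ be a length with $0<\eps\le h^{1/2}\le1$. Put
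\[
\tau=\eps^2/h\le1,\quad\sigma=\eps h^{\alpha-1},\quad
\Omega_\eps=\eps^{-1}\Omega,\quad a(y)=\eps h^{-1}A(\eps y),\quad
\nabla_a=-i\nabla+a .
\]
For $g\in L^1(\dO)$ and $u\in\cC(\Omega_\eps)$, define
\begin{align*}
q_g(u)&=\int_{\Omega_\eps}\big(|\nabla_au|^2-\tau\lambda|u|^2\big)dy
+\int_{\partial\Omega_\eps}g(\eps y)|u|^2\,ds,\\
\cE(g)&=\eps^{d-1}\Sigma(q_g)-\eps^{d+1}h^{-2}\Eb .
\end{align*}
The functional $\cE$ is convex and non-increasing. The dilation $x=\eps y$ turns
$\mathcal Q-\lambda h$ into $h^2\eps^{-2}q_{\sigma\gamma}$, so that
\begin{equation}\label{eq:scale}
\eps^{d+1}h^{-2}(E-\Eb)=\cE(\sigma\gamma).
\end{equation}

Given $x\in\R^d$, we may move the origin to $x/\eps$ and subtract from $a$ the
gradient of the $C^1$ function $\int_0^1a(ry)\cdot y\,dr$. The new potential is
\begin{equation}\label{eq:gauge}
a_k(y)=\tau\sum_jy_j\int_0^1rB_{jk}(x+r\eps y)\,dr .
\end{equation}
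It is bounded on each ball, uniformly in $\eps$ and locally uniformly in $x$. If
$\eps\to0$ and $\tau\to\tau_0$, it converges locally uniformly to the linear
potential of the constant field $\tau_0B(x)$.

\subsection{Local energy bounds}
Let $U$ be $\R^d$, a half-space, or a translate of $\Omega_\eps$. By scaling,
there are extension operators $H^1(U)\to H^1(\R^d)$ bounded uniformly in $\eps$.
By scaling and the diamagnetic inequality, we also have, uniformly in $\eps$,
\begin{equation}\label{eq:trace}
\int_{\partial U}|u|^2\,ds\le C\|u\|\big(\|\nabla_au\|+\|u\|\big).
\end{equation}
Fix $M\ge2$. A form on $\cC(U)$,
\[
q(u)=\int_U\big(\theta|\nabla_au|^2+V|u|^2\big)dy+\int_{\partial U}g|u|^2\,ds,
\]
is called \emph{admissible} if $a$ is continuous, $\frac12\le\theta\le1$,
$|V|\le M$, $g\in L^1_{\rm loc}(\partial U)$, and
\[
\int_{\partial U}g_-|u|^2\,ds\le\Big(1-\frac1M\Big)\int_U\theta|\nabla_au|^2\,dy
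+M\|u\|^2 .
\]
By \eqref{eq:trace}, the last condition holds for large $M$ if $g$ is bounded
below. In a half-space we also allow the Dirichlet condition, written $g=\infty$.
An admissible form satisfies
\begin{equation}\label{eq:coer}
q(u)\ge\frac1{2M}\|\nabla_au\|^2+\int_{\partial U}g_+|u|^2\,ds-2M\|u\|^2 ,
\end{equation}
and it is closable. Let $H\ge-2M$ be its operator and
$\Pi=\one_{(-\infty,0)}(H)$. For $\chi$ real, bounded and Lipschitz, and
$u\in D(H)$, we have the IMS formula
\begin{equation}\label{eq:ims}
q(\chi u)={\rm Re}\,\langle\chi^2u,Hu\rangle+\int_U\theta|\nabla\chi|^2|u|^2\,dy .
\end{equation}
We denote by $\mathfrak S_1$ and $\mathfrak S_2$ the trace and Hilbert--Schmidt
classes.

\begin{lemma}\label{lem:loc}
Let $q$ be admissible and let $D_r$ be a ball of radius $r$. Suppose that, in
some gauge, $|a|\le M'$ on the concentric ball $D_{r+2d+1}$. Then
\[
\|\one_{D_r}\Pi\|_{\mathfrak S_1}+\|\one_{D_r}\nabla_a\Pi\|_{\mathfrak S_2}
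\le C(r,M,M',\Omega).
\]
\end{lemma}

\begin{proof}
Put $T_r=\one_{D_r}\Pi$. Let $\chi=1$ on $D_r$ and $\chi=0$ outside $D_{r+1}$,
with $0\le\chi\le1$ and $|\nabla\chi|\le1$. By \eqref{eq:coer} and
\eqref{eq:ims},
\begin{equation}\label{eq:cacc}
\|\chi\Pi f\|_{H^1(U)}^2\le C\big(\|T_{r+1}f\|^2+\|T_{r+1}H\Pi f\|^2\big),
\qquad\|H\Pi\|\le2M .
\end{equation}
Let $s_n(T)$ be the infimum of the norms of the restrictions of $T$ to closed
subspaces of codimension less than $n$. By \eqref{eq:cacc}, the operator
$\chi\Pi:L^2\to H^1$ has $s_{2n}\le Cs_n(T_{r+1})$. By the extension property,
the restriction map $H^1(U)\to L^2(U\cap D_r)$ has $s_n\le Cn^{-1/d}$. Hence
\[
s_{3n}(T_r)\le Cn^{-1/d}s_n(T_{r+1}).
\]
All the $T$'s are contractions, so $2d$ iterations give
$s_n(T_r)\le s_n(T_{r+1})\le Cn^{-2}$. This proves the first bound. The second
follows by summing \eqref{eq:cacc} over an orthonormal basis.
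\end{proof}

In particular, $\Pi$ and $H_-$ have locally integrable densities $\rho_H$ and
$\fe_H$. They are defined by
\[
\tr(\phi\Pi\phi)=\int\phi^2\rho_H,\qquad\tr(\phi H_-\phi)=\int\phi^2\fe_H
\]
for real bounded $\phi$ with bounded support, and are extended by zero outside
$U$. They are gauge invariant, $0\le\fe_H\le2M\rho_H$, and $\tr H_-=\int\fe_H$.

\begin{lemma}\label{lem:comp}
Let $q$, $q'$ be admissible forms on $U$, $U'$, and let $\chi$ be real, bounded
and Lipschitz.
\begin{enumerate}
\item[(a)] If $\chi$ has compact support in an open subset of $U\cap U'$ on which
the coefficients of $q$ and $q'$ agree, then
$\big|\int\chi^2(\fe_H-\fe_{H'})\big|\le\int|\nabla\chi|^2(\rho_H+\rho_{H'})$.
\item[(b)] If $\chi=1$ outside a bounded subset of $U$ and $q(\chi u)\ge0$ for
all $u$, then $\int\chi^2\fe_H\le\int|\nabla\chi|^2\rho_H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $(u_j)$ be an orthonormal basis of the range of $\Pi$. By \eqref{eq:ims},
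\[
\sum_jq(\chi u_j)\le-\int\chi^2\fe_H+\int|\nabla\chi|^2\rho_H .
\]
On the other hand,
$q(\chi u_j)=q'(\chi u_j)\ge-\langle u_j,\chi H'_-\chi u_j\rangle$, so the sum is
at least $-\int\chi^2\fe_{H'}$. Now exchange $H$ and $H'$.

(b) Suppose that $\mu<0$ is in the essential spectrum of $H$, and let $(u_n)$ be
a singular Weyl sequence for $\mu$ in the range of $\Pi$. By
Lemma~\ref{lem:loc}, $u_n\to0$ in $L^2$ of every bounded set. Then \eqref{eq:ims}
gives $q(\chi u_n)\to\mu$, a contradiction. So the range of $\Pi$ has an
orthonormal basis of eigenfunctions, and we sum \eqref{eq:ims} over it.
\end{proof}

Let $\vartheta$ be the continuous function that equals $0$ on $(-\infty,1]$,
equals $\pi/2$ on $[2,\infty)$, and is affine in between. Put
$\omega=\cos^2\vartheta$ and $\delta(y)=\dist(y,\R^d\setminus\Omega_\eps)$. Under
(H1) let $\fe_{\rm b}=0$. Under (H2) let $\fe_{\rm b}$ be the density of
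$(\nabla_a^2-\tau\lambda)_-$ in $L^2(\R^d)$. In both cases
$\Eb=h^2\eps^{-2}\int_{\Omega_\eps}\fe_{\rm b}$.

\begin{lemma}\label{lem:tail}
Let $q$ be admissible on $\Omega_\eps$, with $a(y)=\eps h^{-1}A(\eps y)$. Suppose
that $\theta=1$ and $V=-\tau\lambda$ on $\{\delta>1\}$. Then, for
$2\le L\le1/\eps$,
\[
\eps^{d-1}\Big|\int_{\Omega_\eps}\big(1-\omega(\delta/L)\big)
(\fe_H-\fe_{\rm b})\Big|\le\frac CL,\qquad
\eps^{d-1}\Big|\tr H_--\int_{\Omega_\eps}\fe_{\rm b}\Big|\le C .
\]
\end{lemma}

\begin{proof}
The layer $\{0<\delta\le2L\}$ is covered by $CL\eps^{1-d}$ unit balls. By
\eqref{eq:gauge}, Lemma~\ref{lem:loc} applies uniformly to them. For the first
bound, use Lemma~\ref{lem:comp} with $\chi=\sin\vartheta(\delta/L)$: part (b)
under (H1), and part (a) under (H2). The second bound follows by taking $L=2$.
\end{proof}

Here and in Section~\ref{sec:LT}, the constants depend on $A$ and $\lambda$ only
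through upper bounds for $|\lambda|$ and for $|B|$ on a fixed bounded
neighborhood of $\dO$.

\subsection{Blow-up at a boundary point}
Cover $\dO$ by finitely many charts in which, after a rotation,
$\Omega=\{x_d>F(x')\}$ with $F$ Lipschitz. Call $x=(x',F(x'))$ \emph{regular} if
$F$ is differentiable at $x'$ and $x'$ is a Lebesgue point of $\nabla F$. Almost
every boundary point is regular.

Let $x$ be regular and $\eps_n\to0$. Put $U_n=\eps_n^{-1}(\Omega-x)$ and
$U_\infty=\{y\cdot\nu(x)<0\}$. We say that functions $g_n$ on $\partial U_n$
\emph{converge locally} to a constant $g_\infty\in(-\infty,\infty]$ in either of
two cases:
\begin{itemize}
\item $g_\infty\in\R$ and $\int_{D\cap\partial U_n}|g_n-g_\infty|\,ds\to0$ for
every ball $D$;
\item $g_\infty=\infty$, $g_n\ge0$, and the measure of $D\cap\{g_n\le m\}$ tends
to $0$ for every $D$ and $m$.
\end{itemize}

\begin{lemma}\label{lem:conv}
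For $n\le\infty$, let $q_n$ be admissible on $U_n$, with a common $M$, with
$\theta=1$ and with constant $V_n$. Suppose that $V_n\to V_\infty$, that
$a_n\to a_\infty$ locally uniformly, and that $g_n$ converges locally to
$g_\infty$. Extend operators on $L^2(U_n)$ by zero to $L^2(\R^d)$. Then
$f(H_n)\to f(H_\infty)$ strongly for every continuous $f$ vanishing at $+\infty$,
and
\[
\fe_{H_n}\to\fe_{H_\infty}\quad\text{in }L^1_{\rm loc}(\R^d).
\]
The same holds if $U_n=U_\infty=\R^d$.
\end{lemma}

\begin{proof}
Let $z\notin\R$, $\psi\in L^2(\R^d)$ and $u_n=(H_n-z)^{-1}\one_{U_n}\psi$. By
admissibility and \eqref{eq:trace},
\begin{equation}\label{eq:apriori}
\|u_n\|^2+\|\nabla_{a_n}u_n\|^2+\int_{\partial U_n}(1+|g_n|)|u_n|^2\,ds\le C .
\end{equation}
On any fixed ball and for large $n$, $U_n=\{y_d>F_n(y')\}$. The $F_n$ are
uniformly Lipschitz and converge locally uniformly to a linear function
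$F_\infty$, and $\nabla F_n\to\nabla F_\infty$ in $L^1_{\rm loc}$. The functions
$u_n(y',F_n(y')+t)$ are bounded in $H^1$ of bounded subsets of $\{t>0\}$. Along a
subsequence, they and their traces converge locally in $L^2$. Write the limit as
$u(y',F_\infty(y')+t)$. Then $\one_{U_n}u_n$ and $\one_{U_n}\nabla_{a_n}u_n$
converge weakly in $L^2(\R^d)$ to $\one_{U_\infty}u$ and
$\one_{U_\infty}\nabla_{a_\infty}u$.

We pass to the limit in the weak equation for $u_n$, tested with
$v\in C_c^\infty(\R^d)$. If $g_\infty\in\R$, then by \eqref{eq:apriori} and the
Cauchy--Schwarz inequality,
\[
\Big|\int_{\partial U_n}(g_n-g_\infty)u_n\bar v\,ds\Big|^2
\le C\int_{\partial U_n}|g_n-g_\infty||v|^2\,ds\to0 .
\]
Also $\int_{\partial U_n}u_n\bar v\,ds\to\int_{\partial U_\infty}u\bar v\,ds$. If
$g_\infty=\infty$, then \eqref{eq:apriori} and Fatou's lemma show that $u$ has
zero trace, and we only use $v\in C_c^\infty(U_\infty)$. In both cases we obtain
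$u=(H_\infty-z)^{-1}\one_{U_\infty}\psi$. The identity
$-{\rm Im}\,z\,\|u_n\|^2={\rm Im}\int\psi\bar u_n$ gives convergence of the
norms. So the resolvents converge strongly. Since $H_n\ge-2M$, the
Stone--Weierstrass theorem gives the first assertion.

For an orthonormal basis $(u_j)$ of the range of $\Pi$, the diamagnetic
inequality gives $|\nabla\sqrt{\rho_H}|^2\le\sum_j|\nabla_au_j|^2$ in $U$. By
Lemma~\ref{lem:loc} and the Sobolev inequality, the $\fe_{H_n}$ are therefore
bounded in $L^p_{\rm loc}(\R^d)$ for some $p>1$. So it suffices to prove that
$\chi^2\fe_{H_n}\to\chi^2\fe_{H_\infty}$ in $L^1$ for real
$\chi\in C_c^\infty(U_\infty)$.

Put $K_n=(H_n)_-^{1/2}$. Let $P_m$ be the spectral projector, for the interval
$[0,m]$, of the Dirichlet Laplacian in a ball containing ${\rm supp}\,\chi$. By
Lemma~\ref{lem:loc},
\[
\|(1-P_m)\chi K_n\|_{\mathfrak S_2}^2
\le m^{-1}\|\nabla\circ\chi K_n\|_{\mathfrak S_2}^2\le C/m
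\]
for all large $n\le\infty$. Since $P_m$ has finite rank and the self-adjoint
operators $K_n$ converge strongly, $P_m\chi K_n\to P_m\chi K_\infty$ in
$\mathfrak S_2$. Hence $\chi K_n\to\chi K_\infty$ in $\mathfrak S_2$, and
$\chi K_n^2\chi\to\chi K_\infty^2\chi$ in $\mathfrak S_1$. This gives the
convergence of the densities. On $\R^d$ the proof is the same, without boundary
terms.
\end{proof}

\section{A family of half-space operators}\label{sec:model}

Let $\sB$ be a constant field, with linear potential $a$. Let $\nu$ be a unit
vector, $g\in(-\infty,\infty]$ and $\lambda\in\R$. Consider $\nabla_a^2-\lambda$
in $\{y\cdot\nu<0\}$ with Robin coefficient $g$. It commutes with the magnetic
translations parallel to the boundary. Hence its densities are functions
$\rho(t)$, $\fe(t)$ of $t=-y\cdot\nu$. The densities $\rho_*$, $\fe_*$ of
$\nabla_a^2-\lambda$ in $\R^d$ are constants. We define
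\begin{equation}\label{eq:edef}
e(\sB,\nu,g,\lambda)=\lim_{L\to\infty}e_L,\qquad
e_L=\int_0^\infty\omega(t/L)\big(\fe(t)-\fe_*\big)\,dt .
\end{equation}

\begin{lemma}\label{lem:eL}
The limit exists. If $|\sB|+|\lambda|+g_-\le m$, then $|e|\le C_m$, and
$|e-e_L|\le C_m/L$ for $L\ge1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:loc}, the integrals of $\rho+\rho_*$ over unit intervals are
bounded. For $L'\ge2L$, the function
$\zeta(t)=\sin\vartheta(t/L)\cos\vartheta(t/L')$ satisfies
$\zeta^2=\omega(t/L')-\omega(t/L)$. Let $y'$ be the tangential variable and let
$\psi\in C_c^\infty(\R^{d-1})$ be real and normalized in $L^2$. Apply
Lemma~\ref{lem:comp}(a) to $\chi=\zeta(t)R^{(1-d)/2}\psi(y'/R)$ and let
$R\to\infty$. This gives
\[
|e_{L'}-e_L|\le\int_0^\infty|\zeta'|^2(\rho+\rho_*)\,dt\le C_m/L .
\]
Finally, $|e_1|\le C_m$.
\end{proof}

We use the following known facts, collected in \cite[Section~1.2]{FLRV}. The
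function $\mu_n(g,\cdot)$ tends to $+\infty$ at $-\infty$ and to $2n-1$ at
$+\infty$. It takes each value at most twice. For $n\ge2$ it is larger than
$2n-3$. In particular, the sum in \eqref{eq:e2} is finite, and only $n=1$
contributes if $\lambda\le\sB$.

\begin{lemma}\label{lem:explicit}
We have $e(0,\nu,g,0)=L_d\,g_-^{d+1}$. If $d=2$ and $\sB>0$, then
$e(\sB,\nu,g,\lambda)$ is given by \eqref{eq:e2}.
\end{lemma}

\begin{proof}
Take the Fourier transform in the tangential variables. The Robin operator
$-\partial_t^2$ on $\R_+$ has negative spectrum only if $g<0$, and this spectrum
is then the simple eigenvalue $-g^2$. So
$e(0,\nu,g,0)=(2\pi)^{1-d}\int(g_-^2-|\xi|^2)_+\,d\xi$, which is the first claim.

For the second claim we may take $\sB=1$, by scaling. Let $u_n(t;\xi)$ be the
normalized real eigenfunctions for $\mu_n(g,\xi)$, and let $\varphi_n$ be the
normalized Hermite function with eigenvalue $2n-1$. Then
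\[
\fe(t)-\fe_*=\frac1{2\pi}\sum_n\int_\R\Big[(\mu_n(g,\xi)-\lambda)_-\,u_n(t;\xi)^2
-(2n-1-\lambda)_-\,\varphi_n(t-\xi)^2\Big]d\xi .
\]
As $\xi\to+\infty$, the function $\varphi_n(\cdot-\xi)$, cut off near $t=0$, is a
quasi-mode with error $O(e^{-\xi^2/4})$. The eigenvalues have distinct limits, so
the spectral theorem gives
\[
|\mu_n(g,\xi)-(2n-1)|+\|u_n(\cdot\,;\xi)^2-\varphi_n(\cdot-\xi)^2\|_{L^1(\R_+)}
=O(e^{-\xi^2/4}).
\]
For very negative $\xi$, $(\mu_n-\lambda)_-=0$. Thus the bracket is integrable on
$\R_+\times\R$, and we may let $L\to\infty$ and integrate in $t$ first. This
gives \eqref{eq:e2} with $\int_{-\xi}^\infty\varphi_n^2$ in place of
$\one_{\{\xi>0\}}$. The difference of these two functions of $\xi$ is odd and
integrable.
\end{proof}

\section{Asymptotics for admissible coefficients}

From now on, either $\tau=1$ for all $h$, or $\tau\to0$. We write
$\tau_0\in\{0,1\}$ for the limit, and put
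\[
J(g)=\int_\dO e\big(\tau_0B(x),\nu(x),g(x),\tau_0\lambda\big)\,ds(x).
\]

\begin{proposition}\label{prop:tame}
Let $g_h\in L^1(\dO)$ be such that the forms $q_{g_h}$ are admissible with a
common $M$. Let $g_0:\dO\to(-\infty,\infty]$ be bounded below. Suppose that, for
almost every $x\in\dO$, the functions $g_h(x+\eps\,\cdot)$ converge locally to
$g_0(x)$. Then $\cE(g_h)\to J(g_0)$.
\end{proposition}

By the Lebesgue differentiation theorem, this applies to $g_h=g_0$ whenever
$g_0\in L^1(\dO)$ is bounded below.

\begin{proof}
Let $H$ be the operator of $q_{g_h}$ and put $\Delta=\fe_H-\fe_{\rm b}$. Let
$e_L(x)$ be the quantity in \eqref{eq:edef} for the parameters
$(\tau_0B(x),\nu(x),g_0(x),\tau_0\lambda)$. By Lemmas~\ref{lem:tail} and
\ref{lem:eL} and a partition of unity, it suffices to show that
\begin{equation}\label{eq:chart}
\eps^{d-1}\int_{\Omega_\eps}\psi(\eps y)\,\omega(\delta/L)\,\Delta\,dy
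\to\int_\dO\psi\,e_L\,ds
\end{equation}
for fixed $L\geq2$ and continuous $\psi$ with compact support in one chart.

By Fubini's theorem, the left side equals $\int_{\R^{d-1}}I_\eps(x')\,dx'$, where
\[
I_\eps(x')=\int_{\{y\in\Omega_\eps\,:\,y'-x'/\eps\in[0,1]^{d-1}\}}
\psi(\eps y)\,\omega(\delta/L)\,\Delta\,dy .
\]
Put $x=(x',F(x'))$. For small $\eps$, the integrand is supported in
$D(x/\eps,CL)$. By Lemma~\ref{lem:loc}, the functions $I_\eps$ are uniformly
bounded. They vanish outside a fixed bounded set.

For almost every $x'$, Lemma~\ref{lem:conv} applies in the gauge
\eqref{eq:gauge}. It shows that $\fe_H(x/\eps+\cdot)$ converges in
$L^1_{\rm loc}$ to the half-space density $\fe(t)$. Under (H2) it also gives
$\fe_{\rm b}(x/\eps+\cdot)\to\fe_*$.

Under (H1) we have $\fe_*=0=\fe_{\rm b}$. This is clear if $\tau_0=0$. If
$\tau=1$, test (H1) with a fixed function of $y$, in the gauge \eqref{eq:gauge}
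centered at a point $x_1\in\Omega$. In the limit, the magnetic Laplacian in
$\R^d$ with field $B(x_1)$ is at least $\lambda$. By continuity, the same holds
for $x_1\in\dO$.

Finally, $\delta(x/\eps+y)\to t_+$ locally uniformly, where
$t=(y_d-\nabla F(x')\cdot y')/\sqrt{1+|\nabla F(x')|^2}$. Therefore
\[
I_\eps(x')\to\psi(x)\,e_L(x)\sqrt{1+|\nabla F(x')|^2}
\]
almost everywhere. In particular $e_L$ is measurable, and dominated convergence
gives \eqref{eq:chart}.
\end{proof}

\section{A two-sided Lieb--Thirring inequality}\label{sec:LT}

Upper bounds for surface potentials in terms of $\int w^{d+1}$ are due to Frank
and Laptev \cite{FLap} in the flat case and to Rozenblum \cite{R} for singular
measures. The idea of replacing such integrals by the scales on which the
potential has a prescribed mass goes back to Otelbaev and to Netrusov and Weidl
\cite{NW}; see \cite{FNR,NR}, and \cite{BFS} for other two-sided bounds. We need
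a version for boundary potentials with the bulk energy subtracted.

\subsection{Upper bound}

\begin{proposition}\label{prop:upper}
There are $C,c,\eps_0>0$ such that, for $\eps\le\eps_0$ and $0\le w\in L^1(\dO)$,
\begin{equation}\label{eq:upper}
\cE(-w)\le C+C\eps^{d+1}\sum_{n\ge1}4^{-n}\,\Phi_w(c\eps/n^2).
\end{equation}
\end{proposition}

\begin{proof}
Let $S=\{0<\delta<1\}$. Write $q_{-w}=q^\sharp+q^\flat$, where
\[
q^\flat(u)=\int_S\big(\tfrac12|\nabla_au|^2+|u|^2\big)dy
-\int_{\partial\Omega_\eps}w(\eps y)|u|^2\,ds .
\]
The form $q^\sharp$ has $\theta=1-\frac12\one_S$, $V=-\tau\lambda-\one_S$ and
$g=0$, so Lemma~\ref{lem:tail} applies to it. Hence
$\cE(-w)\le C+\eps^{d-1}\Sigma(q^\flat)$.

Cover $\dO$ by compact pieces, one in each chart. In each dilated chart, use the
coordinates $y'$ and $t=y_d-\eps^{-1}F(\eps y')$. They are bi-Lipschitz uniformly
in $\eps$. Consider the unit lattice cubes of $\R^{d-1}$ that meet the projection
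of the dilated piece, together with all their dyadic subcubes. Cubes from
different charts are regarded as different. For such a cube $I$, let $\ell_I$ be
its side. Let $w(I)$ be the integral of $w(\eps\,\cdot)$ over the part of the
boundary above $I$. For small $\eps$, the boxes $I\times(0,\ell_I)$ lie in $S$.

Fix $k\ge0$ and a cube $I_0$ of side $2^{-k}$. Let $u\in\cC(\Omega_\eps)$, and let
$v$ be the function $u$ in a gauge \eqref{eq:gauge} for which $|a|\le C$ on
$T=I_0\times(0,2^{-k})$. For $I\subset I_0$, let $m_I$ be the mean of $v$ over
$I\times(\ell_I/2,\ell_I)$. Put $d_{I_0}=m_{I_0}$. For $I\ne I_0$, put
$d_I=m_I-m_{\hat I}$, where $\hat I$ is the parent of $I$. The boxes
$\hat I\times(\ell_I/2,2\ell_I)$ have bounded overlap, and the Poincar\'e
inequality on them gives
\begin{equation}\label{eq:poinc}
\sum_{I\subset I_0}\ell_I^{d-2}|d_I|^2\le C\int_T\big(|\nabla v|^2+4^k|v|^2\big)
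\le C\int_T\big(|\nabla_au|^2+4^k|u|^2\big).
\end{equation}
Define $n_I\ge1$ by $\ell_I=2^{1-k-n_I}$. Since $v$ is continuous,
$v(y',0)=\sum_{I\ni y'}d_I$. Hence
$|v(y',0)|^2\le2\sum_{I\ni y'}n_I^2|d_I|^2$, and the boundary integral above
$I_0$ is at most $2\sum_In_I^2w(I)|d_I|^2$.

Let $c_0>0$ be small, and impose the linear condition $d_I=0$ for every $I$ with
$w(I)>c_0n_I^{-2}\ell_I^{d-2}$. Summing \eqref{eq:poinc} over all $I_0$ of side
$2^{-k}$, we then get
\[
\int_{\partial\Omega_\eps}w(\eps y)|u|^2\,ds
\le\int_S\big(\tfrac12|\nabla_au|^2+4^k|u|^2\big)dy .
\]
Thus $q^\flat(u)\ge-(4^k-1)\|u\|^2$ on a subspace of codimension at most
\[
N_k=\sum_{n\ge1}\#\{I\in\mathcal I_n:\ell_I=2^{1-k-n}\},\qquad
\mathcal I_n=\{I:w(I)>c_0n^{-2}\ell_I^{d-2}\}.
\]
By the min-max principle on finite-dimensional subspaces of $\cC(\Omega_\eps)$,
\[
\Sigma(q^\flat)\le\sum_{k\ge0}4^{k+1}N_k
\le16\sum_{n\ge1}4^{-n}\sum_{I\in\mathcal I_n}\ell_I^{-2}.
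\]

In the original variables, the boundary above $I\in\mathcal I_n$ lies in a
$(c\eps/n^2)$-heavy ball of radius $r_I=C_1\eps\ell_I\le1$. Take finitely many of
these balls and go through them by increasing radius. Keep a ball if its double
is disjoint from the doubles of those already kept. The double of every discarded
ball meets the double of a kept ball of no larger radius. For each kept ball,
there are at most $C$ such balls of each dyadic size. Summing a geometric series,
we find $\sum_{I\in\mathcal I_n}r_I^{-2}\le C\Phi_w(c\eps/n^2)$. This proves
\eqref{eq:upper}.
\end{proof}

By H\"older's inequality, a $t$-heavy ball $D$ of radius $r$ satisfies
$r^{-2}\le Ct^{-d-1}\int_{D\cap\dO}w^{d+1}ds$. Consequently,
\begin{equation}\label{eq:LT}
\Phi_w(t)\le Ct^{-d-1}\int_\dO w^{d+1}\,ds,\qquad
\cE(-w)\le C+C\int_\dO w^{d+1}\,ds .
\end{equation}

\subsection{Lower bound}

\begin{proposition}\label{prop:lower}
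There are $K,\eps_0>0$ such that, for $\eps\le\eps_0$, every constant
$g\in[0,1]$ and every $0\le w\in L^1(\dO)$,
\[
\cE(g-w)\ge\cE(g)+\eps^{d+1}\Phi_w(K\eps)-\int_\dO w\,ds .
\]
\end{proposition}

\begin{proof}
Let $K\ge1$, and take finitely many $K\eps$-heavy balls $D(x_i,r_i)$ with
disjoint doubles. If $r_i>\eps$, then
$\eps^{d+1}r_i^{-2}\le\eps r_i^{d-2}\le\int_{D(x_i,r_i)\cap\dO}w\,ds$. So these
balls contribute at most $\int w\,ds$, and we discard them.

For the others, put $\ell_i=r_i/\eps\le1$. Take a cut-off equal to $1$ on
$D(x_i/\eps,\ell_i)$, supported in the double of this ball, and with gradient at
most $2/\ell_i$. Multiply it by the phase of the gauge \eqref{eq:gauge} at $x_i$
and normalize it in $L^2(\Omega_\eps)$. The resulting functions
$v_i\in\cC(\Omega_\eps)$ have disjoint supports, and
\[
|q_g(v_i)|\le C\ell_i^{-2},\qquad
\int_{\partial\Omega_\eps}w(\eps y)|v_i|^2\,ds\ge cK\ell_i^{-2}.
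\]
Let $P$ be the projector onto their span. By \eqref{eq:vp} and $q_{g-w}\le q_g$,
\[
\Sigma(q_{g-w})\ge(cK-C)\sum_i\ell_i^{-2}-\sum_jq_g\big((1-P)u_j\big)
\]
for every finite orthonormal family $(u_j)$ in $\cC(\Omega_\eps)$. By density,
this extends to the domain of the closure of $q_g$.

By Lemma~\ref{lem:tail}, the negative spectrum of $q_g$ is discrete. Take for
$u_j$ eigenfunctions with eigenvalues $\lambda_j\in[-|\lambda|,0)$. Then
\[
q_g\big((1-P)u_j\big)=\lambda_j
+\sum_i|\langle v_i,u_j\rangle|^2\big(q_g(v_i)-2\lambda_j\big).
\]
By Bessel's inequality, the sum over $j$ of the last term is at most
$C\sum_i\ell_i^{-2}$. For large $K$ we obtain
$\Sigma(q_{g-w})\ge\Sigma(q_g)+\sum_i\ell_i^{-2}$. Now multiply by $\eps^{d-1}$.
\end{proof}

\subsection{Growth of the surface energy}

\begin{lemma}\label{lem:growth}
The function $\R\ni g\mapsto e(\sB,\nu,g,\lambda)$ is convex and non-increasing.
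Uniformly for bounded $\sB$ and $\lambda$,
\[
c\,g_-^{d+1}-C\le e(\sB,\nu,g,\lambda)\le C(1+g_-^{d+1}).
\]
\end{lemma}

\begin{proof}
Take for $\Omega$ a unit cube that has a face $\Gamma$ with outward normal $\nu$.
Use the constant field $\sB$, hypothesis (H2), and $\tau=1$. By
Proposition~\ref{prop:tame},
\[
e(\sB,\nu,g,\lambda)-e(\sB,\nu,0,\lambda)
=\lim_{\eps\to0}\big(\cE(g\one_\Gamma)-\cE(0)\big).
\]
This gives convexity and monotonicity. The bounds for $g\ge0$ are in
Lemma~\ref{lem:eL}. Let $g<0$. The upper bound follows from \eqref{eq:LT}.
Packing $\Gamma$ with balls of radius $CK\eps/|g|$ shows that
$\eps^{d+1}\Phi_{|g|\one_\Gamma}(K\eps)\ge c|g|^{d+1}$ for small $\eps$. By
Proposition~\ref{prop:lower}, the limit above is at least $c|g|^{d+1}-|g|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:d}}

In each regime we choose $\eps$, compute the limit of $\cE(\sigma\gamma)$, and
conclude by \eqref{eq:scale}.

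\subsection*{The regime $\alpha\le\frac12$}
Take $\eps=h^{1-\alpha}$, so that $\sigma=1$ and $\tau=h^{1-2\alpha}$. Let
$\gamma^m=\max(\gamma,-m)$. By monotonicity and Proposition~\ref{prop:tame},
$\liminf\cE(\gamma)\ge J(\gamma^m)$. By Lemma~\ref{lem:growth} and monotone
convergence, $J(\gamma^m)\uparrow J(\gamma)$, and $J(\gamma)$ is finite exactly
when $\gamma_-\in L^{d+1}$. So $\liminf\cE(\gamma)\ge J(\gamma)$.

For the opposite inequality we may assume $\gamma_-\in L^{d+1}$. For $0<\eta<1$,
convexity gives
\[
\cE(\gamma)\le(1-\eta)\,\cE\Big(\frac{\gamma^m}{1-\eta}\Big)
+\eta\,\cE\Big(-\frac{\gamma^m-\gamma}\eta\Big).
\]
By Proposition~\ref{prop:tame}, the monotonicity of $J$, and \eqref{eq:LT},
\[
\limsup_{h\to0}\cE(\gamma)\le(1-\eta)J\Big(\frac\gamma{1-\eta}\Big)+C\eta
+C\eta^{-d}\int_\dO(\gamma_--m)_+^{d+1}\,ds .
\]
Let $m\to\infty$ and then $\eta\to0$. The surface energy is convex in $g$, hence
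continuous, and Lemma~\ref{lem:growth} provides an integrable majorant. So the
right side tends to $J(\gamma)$. For $\alpha=\frac12$ we have $\tau_0=1$, and we
have proved (ii). For $\alpha<\frac12$ we have $\tau_0=0$, and
Lemma~\ref{lem:explicit} gives (iii).

\medskip
In the remaining cases we take $\eps=h^{1/2}$, so that $\tau=1$ and
$\sigma=h^{\alpha-1/2}$.

\subsection*{The regime $\frac12<\alpha<1$}
Since $\sigma\to0$, Proposition~\ref{prop:tame} shows that $\cE(\sigma\gamma_+)$
and $\cE(0)$ both tend to $J(0)$. By monotonicity and convexity,
\[
\cE(\sigma\gamma_+)\le\cE(\sigma\gamma)
\le(1-\eta)\,\cE(0)+\eta\,\cE(-\sigma\gamma_-/\eta).
\]
Put $t=\eps/\sigma=h^{1-\alpha}$ and $\beta=\frac{d+1}{2(1-\alpha)}$, so that
$\eps^{d+1}=t^\beta$. Proposition~\ref{prop:upper} gives
\[
\cE(-\sigma\gamma_-/\eta)\le C+Ct^\beta\sum_n4^{-n}\Phi_{\gamma_-}(c\eta t/n^2)
\le C+C_\eta\sup_{0<t'\le c\eta t}(t')^\beta\,\Phi_{\gamma_-}(t').
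\]
By $(C_\alpha)$, the supremum tends to $0$ with $h$. Hence
$\limsup\cE(\sigma\gamma)\le(1-\eta)J(0)+C\eta$, and we let $\eta\to0$.

\subsection*{The regime $\alpha\ge1$}
Apply \eqref{eq:fb} to $|u|$, rescale, and use the diamagnetic inequality. This
gives
\[
\sigma\int_{\partial\Omega_\eps}\gamma_-(\eps y)|u|^2\,ds
\le\kappa h^{\alpha-1}\|\nabla_au\|^2+Ch^\alpha\|u\|^2 .
\]
So for small $h$ the forms $q_{\sigma\gamma}$ are admissible with a common $M$.
At every Lebesgue point $x$ of $\gamma$, the functions
$\sigma\gamma(x+\eps\,\cdot)$ converge locally to $0$.
Proposition~\ref{prop:tame} completes the proof of (i).

\subsection*{The regime $\alpha<\frac12$ with $\gamma\ge0$}
Now $\sigma=\eps^{2\alpha-1}\to\infty$. At a Lebesgue point with $\gamma(x)>0$,
the functions $\sigma\gamma(x+\eps\,\cdot)$ converge locally to $\infty$. At
almost every point with $\gamma(x)=0$, their integral over $D(0,R)$ is
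\[
\eps^{2\alpha-d}\int_{D(x,R\eps)\cap\dO}\gamma\,ds\to0,
\]
by $(Z_\alpha)$. Proposition~\ref{prop:tame} gives (iv). \qed

\begin{remark}\label{rem:closed}
Whenever Theorem~\ref{thm:d} gives a finite limit for $\gamma$, it also gives one
for $-(1+\eta)\gamma_-$ with some $\eta>0$. The corresponding form is then
semi-bounded for small $h$. So the negative boundary term in \eqref{eq:Q} has
relative bound less than $1$, and $\mathcal Q$ is semi-bounded and closable.
\end{remark}

\section{Proof of Theorem~\ref{thm:2d} and Corollary~\ref{cor:N}}

Let $d=2$, and note that $L_2=\frac2{3\pi}$. The standard inequality
$\|(-ih\nabla+A)u\|^2\ge h\int B|u|^2$, valid for $u\in C_c^\infty(\Omega)$, shows
that (H1) holds if $\lambda\le b$. In that case Theorem~\ref{thm:2d} follows from
Theorem~\ref{thm:d} and Lemma~\ref{lem:explicit}, and $A\in C^1$ is enough. If
$\Omega$ is bounded, we may cut off $A$ away from $\overline\Omega$ without
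changing $E$. Theorem~\ref{thm:2d} then follows in the same way from the next
result.

\subsection{The bulk term}

\begin{proposition}\label{prop:bulk}
Let $\Omega\subset\R^2$ be bounded, $A\in C^2_c(\R^2;\R^2)$ and $b>0$. For every
$\lambda\in\R$, the bulk energy in {\rm(H2)} satisfies $\Eb=E_0+o(h^{1/2})$.
\end{proposition}

\begin{proof}
Let $\eps=h^{1/2}$ and $f(\mu)=(\mu-\lambda)_-$. Put
\[
m_\eps(x)=\fe_{\rm b}(x/\eps),\qquad
m(x)=\frac{B(x)}{2\pi}\sum_nf\big((2n-1)B(x)\big).
\]
Then $\Eb=\int_\Omega m_\eps$ and $E_0=\int_\Omega m$, and $m$ is Lipschitz near
$\overline\Omega$. Fix a real even $\phi\in C_c^\infty(D(0,1))$ with
$\int\phi^2=1$, and put $j_\eps=\eps^{-2}\phi(\cdot/\eps)^2$. We have
\begin{equation}\label{eq:three}
\Eb-E_0=\int_\Omega(j_\eps*m_\eps-m)+\int_\Omega(m-j_\eps*m)
+\int(\one_\Omega-j_\eps*\one_\Omega)(m_\eps-m).
\end{equation}

The second term is $o(\eps)$ by dominated convergence, since $m$ is Lipschitz,
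hence differentiable almost everywhere, and $j_\eps$ is even. The third integrand
is supported in $O(1/\eps)$ balls of radius $2\eps$ centered on $\dO$. The mean
of $|m_\eps-m|$ over such a ball tends to $0$, uniformly in the center. This
follows from Lemma~\ref{lem:conv} on $\R^2$, applied along convergent sequences
of centers. So the third term is also $o(\eps)$.

It remains to show that $\eps^{-1}(j_\eps*m_\eps-m)$ is bounded on $\Omega$ and
tends to $0$ almost everywhere. Fix $x\in\Omega$ and write $y^\perp=(-y_2,y_1)$.
The potential \eqref{eq:gauge} is $a_0+a_\eps$, where
\[
a_0(y)=\tfrac12B(x)y^\perp,\qquad
a_\eps(y)=y^\perp\int_0^1r\big(B(x+r\eps y)-B(x)\big)dr .
\]
Let $H_\eps=\nabla_{a_0+a_\eps}^2$ and $H_0=\nabla_{a_0}^2$ in $L^2(\R^2)$. Then
\[
(j_\eps*m_\eps-m)(x)=\tr\big(\phi\,(f(H_\eps)-f(H_0))\,\phi\big).
\]
The coefficients of
$W=H_\eps-H_0=2a_\eps\cdot\nabla_{a_0}-i\Div a_\eps+|a_\eps|^2$ are bounded by
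$C\eps\langle y\rangle^4$. Those of $\eps^{-1}W$ converge locally uniformly to
the coefficients of
\[
W_1=2a'\cdot\nabla_{a_0}-i\Div a',\qquad
a'(y)=\tfrac13(\nabla B(x)\cdot y)\,y^\perp .
\]
The reflection $y\mapsto-y$ commutes with $H_0$ and $\phi$, and anticommutes with
$W_1$.

Let $P_n$ be the projector of $H_0$ for the Landau level $\Lambda_n=(2n-1)B(x)$.
Fix $n_0$ with $2n_0b>|\lambda|+1$, and let $z$ run over the circle
$|z|=2n_0B(x)$. The kernel of $P_n\phi$ is a Schwartz function. By the usual
Combes--Thomas argument and elliptic regularity,
$\langle y\rangle^k(z-H_0)^{-1}\phi$ is bounded from $L^2$ to $H^2$ for every
$k$. These bounds are uniform in $x$ and $z$. Consequently,
\begin{equation}\label{eq:Wconv}
\eps^{-1}WP_n\phi\to W_1P_n\phi\ \text{ in }\mathfrak S_1,\qquad
\eps^{-1}W(z-H_0)^{-1}\phi\to W_1(z-H_0)^{-1}\phi\ \text{ in norm}.
\end{equation}
Both families are uniformly bounded in these norms, and the second limit is
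compact.

Put $f_n(\mu)=\frac{f(\mu)-f(\Lambda_n)}{\mu-\Lambda_n}$, with the left
derivative as its value at $\Lambda_n$. Put $k_z(\mu)=f(\mu)/(z-\mu)$ for
$\mu\geq0$, with value $0$ where $f$ vanishes. We have
\[
\big(f(H_\eps)-f(\Lambda_n)\big)P_n\phi=f_n(H_\eps)WP_n\phi .
\]
Cauchy's formula gives $f(H_\eps)=\frac1{2\pi i}\oint k_z(H_\eps)\,dz$ and
$\sum_{n\le n_0}P_n=\frac1{2\pi i}\oint(z-H_0)^{-1}dz$. Hence
\[
f(H_\eps)\Big(1-\sum_{n\le n_0}P_n\Big)\phi
=\frac1{2\pi i}\oint k_z(H_\eps)W(z-H_0)^{-1}\phi\,dz .
\]
Since $f(\Lambda_n)=0$ for $n>n_0$, we arrive at
\begin{equation}\label{eq:pert}
(j_\eps*m_\eps-m)(x)=\sum_{n\le n_0}\tr\big(\phi f_n(H_\eps)WP_n\phi\big)
+\frac1{2\pi i}\oint\tr\big(\phi k_z(H_\eps)W(z-H_0)^{-1}\phi\big)dz .
\end{equation}

Here $|f_n|\le1$, and $\|\phi k_z(H_\eps)\|_{\mathfrak S_1}\le C$ by
Lemma~\ref{lem:loc}. By \eqref{eq:Wconv}, the right side of \eqref{eq:pert} is
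$O(\eps)$ uniformly in $x$. It is $o(\eps)$ if $\nabla B(x)=0$, because then
$W_1=0$.

Suppose next that $\lambda$ is none of the $\Lambda_n$. Then $f_n$ and $k_z$ are
continuous and vanish at $+\infty$. By Lemma~\ref{lem:conv}, $f_n(H_\eps)$ and
$k_z(H_\eps)$ converge strongly. So $\eps^{-1}$ times the right side of
\eqref{eq:pert} converges to the same expression with $H_0$ and $W_1$ in place of
$H_\eps$ and $W$. For the contour term, this uses the compactness of the second
limit in \eqref{eq:Wconv}. Each limiting trace vanishes, since the operator under
it anticommutes with the reflection.

Finally, $\nabla B=0$ almost everywhere on each level set $\{(2n-1)B=\lambda\}$.
So the two cases cover almost every $x$, and the first term in \eqref{eq:three}
is $o(\eps)$.
\end{proof}

\subsection{The number of eigenvalues}
We differentiate with respect to $\lambda$, as in \cite{FK,KN}. The function
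$\lambda\mapsto h^{-1/2}E$ is convex, and its left derivative is $h^{1/2}N$. On
$(-\infty,b)$ it converges to the finite convex function
\[
\lambda\mapsto\frac1{2\pi}\int_\dO\int_\R B^{1/2}
\big(B\mu_1(B^{-1/2}g,\xi)-\lambda\big)_-\,d\xi\,ds .
\]
By monotone convergence of difference quotients, its one-sided derivatives may be
computed under the integral sign. They agree, because the level sets of
$\mu_1(g,\cdot)$ are finite. One-sided derivatives of convex functions converge
wherever the limit is differentiable. This proves Corollary~\ref{cor:N}. \qed

\section{Proof of Theorem~\ref{thm:sharp}}

\subsection{Necessity of $(C_\alpha)$}
Suppose that $\gamma\le m$ for a constant $m\ge0$, and that the formula in (i)
holds.

Let $\frac12<\alpha<1$ and $\eps=h^{1/2}$. Apply Proposition~\ref{prop:lower}
with $g=\sigma m$ and $w=\sigma(m-\gamma)\ge\sigma\gamma_-$. For small $h$,
\[
h^{\frac{d+1}2}\,\Phi_{\gamma_-}(Kh^{1-\alpha})
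\le\cE(\sigma\gamma)-\cE(\sigma m)+\sigma\|m-\gamma\|_{L^1(\dO)} .
\]
Both energies tend to $J(0)$, so the right side tends to $0$. This is
$(C_\alpha)$.

Let $\alpha\ge1$. For some $h$, $E$ is finite, so $\mathcal Q$ is semi-bounded.
Apply this to $\chi u$, where $\chi\in C_c^\infty(\R^d)$ equals $1$ near $\dO$.
Since $A$ is bounded on ${\rm supp}\,\chi$ and $\gamma_+$ is bounded, the trace
inequality gives \eqref{eq:fb} for every $\kappa>h^{1-\alpha}$. Together with
Theorem~\ref{thm:d}(i), this proves (a).

\subsection{The critical exponent}
We have $d-1<p<d+1$ and
$\beta:=\frac{d+1}{2(1-\alpha)}=\frac{2p}{p-d+1}>d+1$. Suppose that $w\ge0$ and
$m^p|\{w>m\}|\le\eta^p$ for all $m$. Then
$\int_Gw\,ds\le C\eta|G|^{1-1/p}$ for all measurable $G\subset\dO$. If there are
$n_r$ disjoint $t$-heavy balls with radii in $(r/2,r]$, then
\[
n_r\,t\,r^{d-2}\le C\eta\,(n_rr^{d-1})^{1-1/p},\qquad\text{so}\qquad
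n_r\le C(\eta/t)^pr^{p-d+1}.
\]
In particular, $n_r=0$ unless $r\ge r_0:=c(t/\eta)^{\beta/2}$. Summing over
dyadic $r\ge r_0$ gives
\[
\Phi_w(t)\le C(\eta/t)^p\,r_0^{p-d-1}\le C(\eta/t)^\beta .
\]

Now split $\gamma_-=w_1+w_2$, with $w_2=\gamma_-\one_{\{\gamma_->m_0\}}$. Under
the hypothesis in (b), the constant $\eta$ for $w_2$ tends to $0$ as
$m_0\to\infty$. By \eqref{eq:LT}, $\Phi_{w_1}(t)=O(t^{-d-1})=o(t^{-\beta})$.
Since $\Phi_{w_1+w_2}(2t)\le\Phi_{w_1}(t)+\Phi_{w_2}(t)$, condition $(C_\alpha)$
follows.

For $\gamma=-c|x-x_0|^{-(d-1)/p}$, the ball $D(x_0,Ct^{\beta/2})$ is $t$-heavy
for small $t$, if $C$ is large. So $\Phi_{\gamma_-}(t)\ge C^{-2}t^{-\beta}$, and
the formula in (i) fails by (a). This proves (b).

\subsection{A repulsive coefficient without asymptotics}
The mechanism is the homogenization effect familiar from \cite{RT}: a finely
distributed set of small measure can act as a Dirichlet condition.

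For $0\le\gamma\le1$, put $X_h(\gamma)=h^{-1/2}E(1;h,\gamma,\alpha)$. For fixed
$h$, $X_h$ is sequentially continuous for the weak-$*$ topology of
$L^\infty(\dO)$. Indeed, the trace map $H^1(\Omega)\to L^2(\dO)$ is compact, so
weak-$*$ convergence of $\gamma$ implies norm convergence of the forms on
$H^1(\Omega)$. Moreover, the number of eigenvalues below $h$ is at most its value
for $\gamma=0$.

It is classical that $\inf_\xi\mu_1(0,\xi)<1\le\mu_1(\infty,\cdot)$. Hence
$e_0:=e(1,0,1)>0$ and $e(1,\infty,1)=0$. By Theorem~\ref{thm:2d}(iv), as $h\to0$,
\begin{equation}\label{eq:two}
X_h(\eta)\to0,\qquad X_h(\one_G)\to e_0(2\pi-|G|)
\end{equation}
for every constant $\eta\in(0,1)$ and every finite union of arcs $G$.

We construct finite unions of open arcs $\emptyset=G_0\subset G_1\subset\cdots$
and numbers $h_n,h_n'\in(0,1/n)$ such that
\[
|G_n|<\pi,\qquad X_{h_n}(\one_{G_n})<1/n,\qquad
X_{h_j'}(\one_{G_n})>\pi e_0\quad(1\le j\le n).
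\]
Suppose that $G_{n-1}$ is constructed. By continuity, there is $\eta\in(0,1)$
such that adding to $G_{n-1}$ any set of measure at most $2\pi\eta$ preserves the
first inequality, and the third for $j<n$. By \eqref{eq:two}, choose $h_n$ with
$X_{h_n}(\eta)<1/n$. Let $G'$ consist of $k$ equally spaced open arcs of length
$2\pi\eta/k$. As $k\to\infty$, $\one_{G'}\to\eta$ weak-$*$. So
$X_{h_n}(\one_{G'})<1/n$ for large $k$. Put $G_n=G_{n-1}\cup G'$. The second
inequality holds by monotonicity, and \eqref{eq:two} provides $h_n'$.

Let $G=\bigcup_nG_n$. By monotonicity, $X_{h_n}(\one_G)<1/n$ for all $n$. By
continuity, $X_{h_j'}(\one_G)\ge\pi e_0$ for all $j$. This proves (c). \qed

\end{document}
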